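\documentclass[aps,prd,reprint,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\boldmath Exact Singlet Scattering in Mass-deformed $\mathcal{N}=3$ Supersymmetric Chern-Simons-Matter Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We consider $\mN=3$ $U(N)$ Chern-Simons theory with $N_f$ fundamental flavors whose triplet masses point in arbitrary directions. We derive its planar $S$-matrix in the anyonic singlet channel, to all orders in the 't~Hooft coupling $\lambda$ and without assuming a crossing rule. In each of the $2^{N_f}$ supersymmetric vacua, Higgsed or not, and for all sixteen two-particle states, the result is $S=\exp(-i\pi\lambda\sgn\mJ)$, where $\mJ$ is the superspin. For one flavor in the unbroken vacuum this establishes a conjecture of Inbasekar, Janagal and Shukla. In the Higgsed vacua it gives exact $W$-boson amplitudes and the pole of a BPS meson.
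\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
\noindent
A particle charged under a Chern-Simons gauge field carries magnetic flux, and two such particles scatter through the Aharonov-Bohm effect \cite{AB,Ruijsenaars}. For fundamental matter and gauge group $U(N)$ at level $\kappa$, the relativistic problem can be studied at finite 't~Hooft coupling $\lambda=N/\kappa$, because the planar diagrams can be summed \cite{Giombi,AGY1}. Such computations underlie much of the evidence for the bosonization duality \cite{AGY2} and its relation to the Giveon-Kutasov duality \cite{GK}.

Two-body scattering in these theories has four color channels. Three have amplitudes of order $1/N$ and can be computed directly. The fourth, the singlet of a particle and an antiparticle, has an amplitude of order one and a finite anyonic phase. Jain et al.\ \cite{Jain} conjectured that its $S$-matrix is
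\begin{equation}
\label{conj}
\mathbf S=8\pi\sqrt s\,\cos(\pi\lambda)\,\delta(\theta)+i\,\frac{\sin\pi\lambda}{\pi\lambda}\,\mT^{\rm naive},
\end{equation}
where $\mT^{\rm naive}$ is the ordinary analytic continuation of the other channels. The conjecture was extended to $\mN=1,2$ theories in \cite{Inb15}, and to finite $N$ in \cite{Mehta}.

We know of two direct derivations. Gabai, Sandor and Yin \cite{GSY} treated a single fermion in light-front quantization, and recovered eq.~\eqref{conj} after a finite renormalization of $\lambda$. Assa and Sever \cite{AS} recently treated a scalar scattering off a static Wilson line. We are not aware of a derivation for two dynamical particles in a theory with bosons, supersymmetric or not. In the Higgsed phase \cite{Higgsed}, the $W$-boson amplitudes have not been computed directly \cite{Zboson}.

Inbasekar, Janagal and Shukla \cite{IJS1} constructed the mass-deformed $\mN=3$ action for one flavor, with the aim of computing its amplitudes. In \cite{IJS2} they showed that, in the unbroken vacuum, the three non-anyonic channels are tree-level exact. For the singlet channel they stated eq.~\eqref{conj} as a conjecture, and left its $\mN=3$ unitarity open.

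In this paper we allow $N_f$ flavors with independent mass triplets, and solve the planar singlet channel in every supersymmetric vacuum. The answer is
\begin{equation}
\label{main0}
S=\exp\left(-i\pi\lambda\,\sgn\mJ\right),
\end{equation}
where the superspin $\mJ$ is the average spin of a two-particle supermultiplet. This establishes the conjecture of \cite{IJS2}, and extends it to unequal masses, non-collinear masses and Higgsed vacua.

The derivation has two steps. First, fermion-antifermion waves of non-zero spin obey a closed equation in every vacuum, and we solve it exactly. Second, every $\mN=3$ two-particle multiplet overlaps with such a wave. The bosonic ladder diagrams therefore never have to be summed. The first step draws on several earlier ideas: large $N$ Hamiltonian equations for bilinears \cite{BarsGreen}, the gap equation of \cite{Giombi}, and the singlet variables of \cite{JTWY}. The use of a spatial light-cone gauge for the singlet channel was proposed in \S7.5 of \cite{Jain}. The one-sided form of its kernel in partial waves was exploited for the static source in \cite{AS}.

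We work at the level of rigor customary for planar computations. We take for granted large $N$ factorization and a regularization that preserves supersymmetry, with the supercharges acting additively on widely separated particles. Asymptotic states are defined as in the Aharonov-Bohm problem.

Section \ref{free} describes the two-particle multiplets of the free theory. Section \ref{mainsec} gives the action, the vacua and the $S$-matrix, followed by its derivation and checks. Section \ref{discuss} contains concluding comments. Conventions are collected in appendix \ref{conventions}, and the longer computations in appendices \ref{appvac}-\ref{appX}.

\section{Mass-deformed $\mN=3$ Multiplets}
\label{free}
We begin with the kinematics, which is that of the free theory. The supercharges $Q^I$, $I=1,2,3$, obey
\begin{equation}
\label{alg}
\begin{split}
\{Q^I,Q^{J\dagger}\}&=\delta^{IJ}P^0+i\epsilon^{IJK}Z^K,\\
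\{Q^I,Q^J\}&=\delta^{IJ}(P^1+iP^2),\qquad [j,Q^I]=\tfrac12Q^I .
\end{split}
\end{equation}
Here $j$ is the angular momentum and $\bv Z$ is the triplet central charge.

\subsection{One Particle}
A short multiplet with central charge $\bv z=m\bv n$, $|\bv n|=1$, has mass $m$. Let $(\bv e_1,\bv e_2,\bv n)$ be a right-handed orthonormal frame. At rest the supercharges are
\begin{equation}
\label{q}
q^I=\sqrt m\left[(\bv e_1-i\bv e_2)^I a^\dagger+n^I b^\dagger\right],
\end{equation}
with fermionic oscillators $a,b$. The four states are $|\!\downarrow\rangle=|0\rangle$, $|\!\uparrow\rangle=a^\dagger b^\dagger|0\rangle$, and the two middle states $a^\dagger|0\rangle$, $b^\dagger|0\rangle$. We label the latter by $\bv\nu=\bv n$ and $\bv\nu=-\bv n$ respectively.

Two types of multiplet will occur. In type U, the states $\uparrow,\downarrow$ are fermions of opposite spin and the middle states are scalars. In type H, the middle states are fermions of equal spin and $\uparrow,\downarrow$ are a scalar and a vector.

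\subsection{Two Particles}
\label{two}
Consider multiplets $r=1,2$ in their center of mass frame. Let $k>0$ be the momentum, $\theta$ the direction of particle 1, and $\sqrt s=E_1+E_2$. We define the states at angle $\theta$ by rotating those at $\theta=0$. A wave function then takes values in $\mathbb C^{16}$ and $j=-i\partial_\theta$. The spin $j$ is an integer for bosonic pairs and a half-integer for fermionic pairs.

Boosting eq.~\eqref{q} gives $Q^I=e^{i\theta/2}\mQ^I$, with
\begin{equation}
\label{Q}
\begin{split}
\mQ^I&=\left(c_1^+q_1^I+c_1^-q_1^{I\dagger}\right)+\left(c_2^+q_2^I-c_2^-q_2^{I\dagger}\right),\\
c_r^\pm&=\sqrt{(E_r\pm m_r)/2m_r}\,.
\end{split}
\end{equation}
The $\mQ^I$ anticommute among themselves, and $\{\mQ^I,\mQ^{J\dagger}\}=G_3^{IJ}=\sqrt s\,\delta^{IJ}+i\epsilon^{IJK}Z^K$ with $\bv Z=\bv z_1+\bv z_2$. This matrix is positive, since $\sqrt s>m_1+m_2\geq|\bv Z|$. The $\mQ^I$ thus span three creation operators. Their number operator and the superspin are
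\begin{equation}
\label{J}
L_3=\mQ^I\,(G_3^{-1})^{JI}\,\mQ^{J\dagger},\qquad \mJ=j-\tfrac12L_3+\tfrac34 .
\end{equation}
The operator $\mJ$ commutes with all the supercharges.

One further oscillator anticommutes with the $\mQ^I$ and their conjugates. The subspace $L_3=0$ of $\mathbb C^{16}$ therefore contains one boson and one fermion. It follows that the two-particle space at fixed $s$ contains \emph{exactly one} long multiplet for each
\begin{equation}
\mJ\in\tfrac14+\tfrac12\mathbb Z .
\end{equation}
Its spins run from $\mJ-\frac34$ to $\mJ+\frac34$, with multiplicities $1,3,3,1$.

\subsection{A Fourth Supercharge}
\label{fourth}
To write $\sgn\mJ$ explicitly, define
\begin{equation}
q_r^4=-i\zeta_r\sqrt{m_r}\,b_r^\dagger,\qquad \zeta_1=1,\quad\zeta_2=\xi=\pm1,
\end{equation}
and let $\mQ^4$ be given by eq.~\eqref{Q}. With $I,J$ now running from 1 to 4, we have $\{\mQ^I,\mQ^J\}=0$ and $\{\mQ^I,\mQ^{J\dagger}\}=G_4^{IJ}$, where
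\begin{equation}
\label{G4}
G_4=\sqrt s+im_1\Omega_1+im_2\Omega_2 .
\end{equation}
The real antisymmetric matrices $\Omega_r$ square to $-1$. Their components are $\Omega_r^{IJ}=\epsilon^{IJK}n_r^K$ and $\Omega_r^{I4}=\zeta_rn_r^I$ for $I,J\leq3$. Again $G_4>0$, and we define
\begin{equation}
\label{X}
L_4=\mQ^I\,(G_4^{-1})^{JI}\,\mQ^{J\dagger},\qquad X=L_4-2 .
\end{equation}
Orthonormalizing the four oscillators shows that $L_4-L_3$ takes the values $0,1$.

We choose $\xi=-1$ if the two multiplets are of the same type, and $\xi=+1$ otherwise. Appendix \ref{appX} shows that then $X=\pm1$ on bosonic pairs and $X=0,\pm2$ on fermionic pairs. Hence $j-X/2$ is always a half-integer. It differs from $\mJ$ by $\pm\frac14$, so
\begin{equation}
\label{sgn}
\sgn\mJ=\sgn\left(j-\tfrac12X\right).
\end{equation}

\section{$\mN=3$ Chern-Simons theory coupled to $N_f$ massive flavors}
\label{mainsec}

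\subsection{The Mass-deformed Action in $\mN=1$ Superspace}
Each flavor $f$ is a doublet $\Phi_f=(\Phi_f^+,\Phi_f^-)$ of fundamental $\mN=1$ superfields. In an $\mN=3$ theory the auxiliary triplet of the vector multiplet is proportional to the moment map \cite{GY},
\begin{equation}
(\Sigma^I)_i^{\ l}=\frac{2\pi}{\kappa}\sum_f\bar\Phi_f^{\,l}\,\sigma^I\,\Phi_{f\,i}\,,
\end{equation}
where $i,l$ are color indices. Masses are introduced in the standard way, as a background vector multiplet for the flavor symmetry. This shifts $\Sigma^I\to\Sigma^I+m_f^I$ in the couplings of flavor $f$, and preserves $\mN=3$ supersymmetry for arbitrary vectors $\bv m_f$. The Euclidean action is
\begin{equation}
\label{action}
\begin{split}
\mathcal S&=-\int d^3x\,d^2\theta\,\Big[\mathcal L_{CS}-\tfrac12\sum_f\nabla^\alpha\bar\Phi_f\nabla_\alpha\Phi_f+\mathcal W\Big],\\
\mathcal W&=-\sum_I\eta_I\Big[\frac{\kappa}{4\pi}\tr\Sigma^I\Sigma^I+\sum_fm_f^I\,\bar\Phi_f\sigma^I\Phi_f\Big],
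\end{split}
\end{equation}
with $\eta_I=(-1,-1,1)$. The Chern-Simons term and the covariant derivatives are those of \cite{IJS1}. For $N_f=1$ and $\bv m=(0,0,m_0)$, eq.~\eqref{action} is exactly the action found there. This fixes the coefficients of the quadratic form in $\Sigma^I$, which do not depend on the matter content.

\subsection{Vacua and Particles}
\label{vacua}
We take the $\bv m_f$ to be non-zero and pairwise distinct, and $N\gg N_f$. As shown in appendix \ref{appvac}, there is one supersymmetric vacuum for each subset of the flavors. The flavors in the subset condense along orthogonal color directions. If there are $n_c$ of them, the unbroken gauge group is $U(N-n_c)$. The analogous vacua for a common mass are described in \cite{KKKL}.

Each flavor gives four particle states in the fundamental of the unbroken group. These are too few for a long multiplet, so they form a short one. It is of type H if the flavor is condensed and of type U if it is not.

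The central charge of this multiplet is exactly $\bv m_f$ in the planar limit. To see this, note that every matter coupling in eq.~\eqref{action} is a single trace over flavor when written in color singlets. The planar propagators of flavor $f$ therefore do not depend on the other flavors, and we may add spectator flavors freely. On the other hand, a singlet made of a particle $f$ and an antiparticle $g$ has central charge $\bv m_f-\bv m_g$, as dictated by its flavor charges. Hence $\bv z_f=\bv m_f$ up to a constant, which vanishes by $SO(3)_R$ covariance. The exact mass is then $|\bv m_f|$, and the type of the multiplet cannot change with $\lambda$. For the unbroken vacuum this agrees with the direct computation of \cite{IJS2}.

\subsection{The Singlet $S$-matrix}
\label{result}
We can now state the result. Let $0<|\lambda|<1$. Choose any of the vacua above and any two flavors $f,g$, equal or not. \emph{At leading order in $1/N$, the singlet scattering of a particle $f$ and an antiparticle $g$ is purely elastic, and}
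\begin{equation}
\label{main}
S=e^{-i\pi\lambda\sgn\mJ}=\cos\pi\lambda-i\sin\pi\lambda\,\sgn\left(j-\tfrac12X\right).
\end{equation}
Here $X$ is the $16\times16$ matrix of eq.~\eqref{X}, with $\bv z_1=\bv m_f$ and $\bv z_2=-\bv m_g$. The sign $\xi$ is $+1$ if exactly one of the two flavors is condensed, and $-1$ otherwise.

To pass to angles we sum $\sgn(j)e^{ij\theta}$. The sum is $i\cot(\theta/2)$ over integer $j$ and $i/\sin(\theta/2)$ over half-integer $j$, both as principal values. The matrix $X$ affects only $j=0,\pm\frac12$. In the normalization of eq.~\eqref{conj} we obtain $\mathbf S=8\pi\sqrt s\cos(\pi\lambda)\delta(\theta)+i\mT$, where
\begin{align}
\label{TB}
\mT_B&=4\sqrt s\,\sin\pi\lambda\left[X-i\cot\frac\theta2\right],\\
\label{TF}
\mT_F&=4\sqrt s\,\sin\pi\lambda\left[X\cos\frac\theta2+\frac i2X^2\sin\frac\theta2-\frac{i}{\sin\frac\theta2}\right]
\end{align}
on bosonic and fermionic pairs respectively. The next two subsections derive eq.~\eqref{main}. Parity reverses both $\lambda$ and $\mJ$, so it suffices to take $0<\lambda<1$.

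\subsection{The Fermion Partial Waves}
\label{fermion}
We use the gauge $A_1+iA_2=0$ and write spatial momenta as complex numbers, $p=p_1+ip_2$. In this gauge Gauss' law determines $\bar A=A_1-iA_2$ linearly in terms of the charge density. The Hamiltonian is also linear in $\bar A$, both for scalars and for fermions. Eliminating $\bar A$ therefore leaves an instantaneous quartic interaction.

Consider the equal-time color singlet
\begin{equation}
\varrho(x,y)=\frac1N\sum_i\left[\psi_i(x),\psi_i^\dagger(y)\right],
\end{equation}
a matrix in spinor, flavor and doublet indices. Written in color singlets, the interactions that contain fermions are of three kinds:
\begin{enumerate}
\item[(i)] gauge exchange between fermions, quadratic in $\varrho$;
\item[(ii)] local terms $(\bar\phi\phi)(\bar\psi\psi)$;
\item[(iii)] products of two Grassmann-odd singlets, such as $(\bar\phi\psi)(\bar\psi\phi)$.
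\end{enumerate}
The third kind includes gauge exchange between a scalar and a fermion, and all the remaining Yukawa terms. Odd singlets have no expectation value, so these terms drop out of the equation for $\varrho$ and of its linearization. This holds whether or not $\phi$ condenses.

At large $N$ the singlets factorize. At zero total momentum, appendix \ref{applad} then gives
\begin{equation}
\label{eom}
\begin{split}
&i\partial_t\varrho=[H,\varrho],\\
&H(p)=\begin{pmatrix}0&\bar p\\p&0\end{pmatrix}+U\tau_3+\frac{\lambda}{2\pi}\int d^2p'\,\frac{[\tau_+,\varrho(p')]}{p-p'}\,.
\end{split}
\end{equation}
The matrices $\tau$ act on spinor indices. The matrix $U$ contains the masses and the local operator $\bar\phi\phi$, and it is the only place where the bosons enter.

Let $|\Psi\rangle$ be a singlet scattering state of energy $\omega=\sqrt s$ and integer spin $j$. The matrix element $\delta\varrho=\langle0|\varrho|\Psi\rangle$ obeys eq.~\eqref{eom} linearized about the vacuum. This equation sums all planar self-energy and ladder diagrams. Since $U$ is a Lorentz scalar, $\delta U=0$ unless $j=0$. For $j\neq0$ the equation is therefore closed, and it separates into blocks labeled by two fermion mass eigenstates.

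We solve each block in appendix \ref{applad}, for fermion masses of any size and sign. The solution is unique up to normalization. Its particle-antiparticle component is
\begin{equation}
\label{beta}
\beta_+\propto\left|\frac{\mE-\omega}{\mE+\omega}\right|^{\lambda-1}\Theta\big(j\,(\omega-\mE)\big),
\end{equation}
where $\mE=E_1(|p|)+E_2(|p|)$ and $\Theta$ is the step function. The wave function thus lives entirely inside the energy shell $|p|=k$ for $j>0$, and entirely outside it for $j<0$.

The $S$-matrix is read off at large separation $r$. The Fourier transform of $\delta\varrho$ is dominated there by the singularity at $|p|=k$, and is smooth elsewhere. Let $h(\theta)$ be the angular dependence of this singularity, including the spinor factors. Stationary phase in the angle gives
\begin{equation}
\label{asym}
\delta\varrho\sim\frac{A_{\rm out}\,e^{ikr-\frac{i\pi}4}\,h(\theta)+A_{\rm in}\,e^{-ikr+\frac{i\pi}4}\,h(\theta+\pi)}{r^{\lambda+1/2}}\,.
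\end{equation}
For a free wave $A_{\rm out}=A_{\rm in}$. The extra factor $r^{-\lambda}$ is the complex gauge transformation that brings the potential of a flux tube to our gauge. It is real and common to both waves, so the Aharonov-Bohm $S$-matrix element is $A_{\rm out}/A_{\rm in}$.

Set $|p|=k\mp x$ for $j\gtrless0$. The radial integral is
\begin{equation}
\label{radial}
\int_0^\infty dx\,x^{\lambda-1}e^{\mp ixr}=\Gamma(\lambda)\,e^{\mp i\pi\lambda/2}\,r^{-\lambda}
\end{equation}
for the outgoing wave, and its complex conjugate for the incoming wave. Hence $A_{\rm out}/A_{\rm in}=e^{-i\pi\lambda\sgn j}$. This holds for every scattering state, including those with incoming bosons. If $P_{FF}$ projects on fermion-antifermion states, we conclude that
\begin{equation}
\label{FF}
P_{FF}\,S=e^{-i\pi\lambda\sgn j}\,P_{FF},\qquad j=\pm1,\pm2,\ldots
\end{equation}

\subsection{From Fermions to All Components}
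\label{lift}
The elastic block of $S$ commutes with $j$ and with the supercharges. Each long multiplet occurs only once, so $S$ acts on it as a number $S_\mJ$. We now show that eq.~\eqref{FF} fixes all of these numbers.

Take $\mJ>0$, and let $j$ be the largest integer spin in the multiplet. Either $j=\mJ+\frac34$ and $L_3=3$, or $j=\mJ+\frac14$ and $L_3=2$. In both cases $j\geq1$, because $\mJ\geq\frac14$ in the first case and $\mJ\geq\frac34$ in the second.

Choose a state $v\neq0$ at this level in which at least two of the three oscillators are filled. It is annihilated by $u_IQ^I$ for all $u$ in a two-dimensional subspace of $\mathbb C^3$. Totally null subspaces of $\mathbb C^3$ have dimension at most one, so we can choose $u$ with $u_Iu_I\neq0$.

Suppose that $P_{FF}v=0$, so that $v$ consists of two bosons. Write $Q^I=Q_1^I+Q_2^I$ as a sum over the particles. In $u_IQ_1^Iv$ only the first particle is a fermion, and in $u_IQ_2^Iv$ only the second is. The two terms must therefore vanish separately. But
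\begin{equation}
\left(u_IQ_1^I\right)^2=\tfrac12\,u_Iu_I\,k\,e^{i\theta}
\end{equation}
is invertible, which forces $v=0$. This is a contradiction, so $P_{FF}v\neq0$.

Applying eq.~\eqref{FF} to $v$ now gives $S_\mJ=e^{-i\pi\lambda}$. For $\mJ<0$ the same argument, with the smallest integer spin and $Q^{I\dagger}$, gives $S_\mJ=e^{i\pi\lambda}$. All of these have unit modulus, so unitarity leaves no room for other final states. Together with eq.~\eqref{sgn}, this establishes eq.~\eqref{main}.

\subsection{Component Amplitudes and Checks}
\label{checks}
Since $X$ does not depend on $\lambda$, the term of order $\lambda$ in eqs.~\eqref{TB}, \eqref{TF} is the tree amplitude. Therefore
\begin{equation}
\mT=\frac{\sin\pi\lambda}{\pi\lambda}\,\mT^{\rm tree}.
\end{equation}
For one flavor in the unbroken vacuum, $\mT^{\rm naive}=\mT^{\rm tree}$ by the tree-level exactness found in \cite{IJS2}. We thus obtain eq.~\eqref{conj}, including its forward term. Unitarity is manifest in eq.~\eqref{main}.

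The diagonal elements of $X$ have the form $\langle X\rangle=X_1+X_2$, and are computed in appendix \ref{appX}. For $\xi=-1$,
\begin{equation}
\label{Xm}
X_r(\uparrow,\downarrow)=\pm\frac{m_r}{\sqrt s},\qquad X_r(\bv\nu)=-\frac{\bv\nu_r\cdot\bv z_{r'}}{\sqrt s},
\end{equation}
where $r'$ is the other particle. For $\xi=+1$ we have $X_r(\bv\nu)=0$ and
\begin{equation}
\label{Xp}
X_r(\uparrow,\downarrow)=\pm\frac{1}{m_r\sqrt s}\left[m_r^2-\bv z_1\cdot\bv z_2+\frac{2|\bv z_1\times\bv z_2|^2}{s-\bv Z^2}\right].
\end{equation}
For a condensed flavor one of the states $\uparrow,\downarrow$ is the $W$-boson. Eqs.~\eqref{TB}, \eqref{Xm} and \eqref{Xp} then give its singlet amplitudes at all couplings.

These formulae admit three checks.

\emph{The spin-zero wave.} The $j=0$ wave was not used in the derivation. For two uncondensed fermions with signed masses $\mu_1,\mu_2$, eqs.~\eqref{main} and \eqref{Xm} predict
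\begin{equation}
\label{check}
S_{j=0}=1+i\pi\lambda\,\frac{\mu_1+\mu_2}{\sqrt s}+O(\lambda^2).
\end{equation}
Appendix \ref{applad} obtains the same expression directly from eq.~\eqref{eom}.

\emph{The BPS meson.} If exactly one of the flavors is condensed and the masses are not collinear, eq.~\eqref{Xp} has a pole below threshold at $s=|\bv m_f-\bv m_g|^2$. The spectrum does contain a singlet of this mass. It is the component of the uncondensed flavor along the color direction of the condensed one; see appendix \ref{appvac}.

\emph{Duality.} The Giveon-Kutasov duality sends $\lambda\to\lambda-\sgn\lambda$, and maps a vacuum with $n_c$ condensed flavors to one with $N_f-n_c$ \cite{GK,KKKL}. Exchanging condensed and uncondensed flavors leaves $\xi$ unchanged. Eq.~\eqref{main} then changes only by an overall sign, which is a phase convention for the outgoing states.

\section{Concluding Comments}
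\label{discuss}
We derived the planar singlet $S$-matrix of the mass-deformed $\mN=3$ theory, eq.~\eqref{main}, for any number of flavors with distinct non-zero triplet masses and in all supersymmetric vacua. Its eigenvalues are the two Aharonov-Bohm phases $e^{\mp i\pi\lambda}$. All dependence on the energy and the masses enters through the supersymmetry algebra.

The operator $j-X/2$ commutes with $e^{i\theta/2}\mQ^4$. The planar two-body $S$-matrix therefore has a fourth supersymmetry, although the action has only three. This links it to the mass-deformed $\mN\geq4$ theories, where supersymmetry reduces the amplitude to one scalar function \cite{ABM}.

The argument of \S\ref{lift} needs at least $\mN=3$. With $\mN=2$ there is a long multiplet with spins $(-\frac12,0,0,\frac12)$, which eq.~\eqref{FF} does not reach. We have also not treated the non-anyonic channels for general masses, the moduli that appear when masses coincide, or $1/N$ corrections. The last of these would provide a test of the crossing rules proposed in \cite{Mehta}.

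\appendix

\section{Notations and Conventions}
\label{conventions}
The level $\kappa$ is defined in dimensional reduction, so that $|\lambda|<1$. Superspace conventions follow \cite{IJS1}. The Pauli matrices $\sigma^I$ act on the doublet index. On spinors we use $\tau_3={\rm diag}(1,-1)$ and $\tau_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

With $D_\mu=\partial_\mu-iA_\mu$, we fix the orientation of the plane by writing the fermion contribution to Gauss' law as
\begin{equation}
\label{gauss}
(F_{12})_{il}=\frac{2\pi}{\kappa}\,\psi_l^\dagger\psi_i .
\end{equation}
Angles are measured counterclockwise. The opposite choice reverses the sign of the cotangent in eq.~\eqref{TB}. A free fermion of signed mass $\mu$ has the Hamiltonian $\left(\begin{smallmatrix}\mu&\bar p\\p&-\mu\end{smallmatrix}\right)$. Both the particle and its antiparticle then have spin $\frac12\sgn\mu$.

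\section{Supersymmetric Vacua}
\label{appvac}
Let $\mathcal D_f^I=\Sigma^I+m_f^I$, evaluated on the scalars. Using $\sigma^I\sigma^J=\delta^{IJ}+i\epsilon^{IJK}\sigma^K$ and $\eta_1\eta_2\eta_3=1$, the potential that follows from eq.~\eqref{action} is
\begin{equation}
\label{V}
\begin{split}
V&=\sum_f\Big|\sum_I\eta_I\,\mathcal D_f^I\sigma^I\phi_f\Big|^2\\
&=\sum_{f,I}\big|\mathcal D_f^I\phi_f\big|^2-\frac{i\kappa}{2\pi}\tr\left([\Sigma^1,\Sigma^2]\Sigma^3\right).
\end{split}
\end{equation}
The second form is $SO(3)_R$ invariant when the masses are rotated as well. The first form therefore holds for each of the three positions of the plus sign in $\eta_I$. Setting all three versions to zero gives $\mathcal D_f^I\sigma^I\phi_f=0$ for each $I$ separately, that is,
\begin{equation}
\Sigma^I\phi_f=-m_f^I\,\phi_f .
\end{equation}

View $\phi_f$ as an $N\times2$ matrix. Its columns are joint eigenvectors of the Hermitian matrices $\Sigma^I$. The masses are distinct, so different flavors occupy orthogonal color subspaces. On the subspace of flavor $f$,
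\begin{equation}
\frac{2\pi}{\kappa}\,\phi_f\,(\sigma^I)^T\phi_f^\dagger=-m_f^I\,\mathbf 1 .
\end{equation}
Rank two is impossible, since it would make the three Pauli matrices proportional to one another. At rank one, $\phi_f$ is a unit color vector times a doublet $\chi$ with $2\pi\chi^\dagger\sigma^I\chi=-\kappa m_f^I$. This fixes $\chi$ up to a phase, which is a gauge transformation. Each flavor thus either vanishes or condenses in a unique way.

To find the spins, rotate $\bv m_f$ to $(0,0,m)$. By the component action of \cite{IJS1}, the fermions $\psi_f^\pm$ with unbroken color have masses
\begin{equation}
\pm m-\frac{4\pi}{\kappa}\,\bar\phi_f^\mp\phi_f^\mp .
\end{equation}
Other flavors do not contribute, because $\bar\phi_f\phi_g=0$ for $f\neq g$. Without a condensate the two masses are opposite, which is type U. With a condensate, one of $\phi_f^\pm$ vanishes and $\frac{2\pi}{\kappa}(|\phi_f^+|^2-|\phi_f^-|^2)=-m$. The two masses are then equal, which is type H.

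Finally, $\Sigma^I=-m_f^I$ along the color direction of a condensed flavor $f$. By eq.~\eqref{V}, the component of an uncondensed flavor $g$ in that direction has mass $|\bv m_g-\bv m_f|$.

\section{Solution of the Planar Equation}
\label{applad}

\subsection{The Equation and Its Vacuum}
In our gauge $(\partial_1+i\partial_2)\bar A=-2iF_{12}$. By eq.~\eqref{gauss}, the interaction between fermions is
\begin{equation}
-\int d^2x\,d^2y\;\mathcal V(x-y)\,\big[\psi_i^\dagger\tau_+\psi_l\big](x)\,\big[\psi_l^\dagger\psi_i\big](y),
\end{equation}
where the odd function $\mathcal V$ has Fourier transform $-4\pi/(\kappa p)$. Replacing either color singlet by $N\varrho/2$ gives the one-body kernel $-\frac N2\mathcal V(x-y)[\tau_+,\varrho(x,y)]$. This is eq.~\eqref{eom}.

Expanding $1/(p-p')$ in a geometric series gives, for a radial function $F$ and an integer $n$,
\begin{equation}
\label{ang}
\int\frac{d^2p'}{2\pi}\frac{p'^{\,n}F}{p-p'}=p^{n-1}\times
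\begin{cases}
-\int_{|p|}^\infty F(x)\,x\,dx,&n\geq1,\\[3pt]
\ \ \int_0^{|p|}F(x)\,x\,dx,&n\leq0.
\end{cases}
\end{equation}
In the vacuum we diagonalize $U$ and write, for each eigenstate,
\begin{equation}
H=\begin{pmatrix}M&Y/p\\p&-M\end{pmatrix},\quad\varrho=\frac HE,\quad E^2=M^2+Y .
\end{equation}
Eqs.~\eqref{eom} and \eqref{ang} give $dM/d|p|^2=\lambda/2E$, $dY/d|p|^2=1-\lambda M/E$ and $Y(0)=0$. Hence
\begin{equation}
\label{gap}
E^2=|p|^2+\mu^2,\qquad M=\mu+\lambda\,(E-|\mu|),
\end{equation}
as in \cite{Giombi}. The constant $\mu=M(0)$ is the signed pole mass, and $|\mu|=|\bv m_f|$ by \S\ref{vacua}.

The right and left eigenvectors of $H$ with eigenvalue $\epsilon E$, $\epsilon=\pm$, are
\begin{equation}
R^\epsilon=\begin{pmatrix}M+\epsilon E\\p\end{pmatrix},\qquad L^\epsilon=\big(p,\ \epsilon E-M\big).
\end{equation}
The corresponding projectors are $P^\epsilon=R^\epsilon L^\epsilon/(2\epsilon Ep)$.

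\subsection{Partial Waves}
In the block joining eigenstates 1 and 2, the linearized equation is
\begin{equation}
\omega\,\delta\varrho=H_1\delta\varrho-\delta\varrho\,H_2+\delta H\varrho_2-\varrho_1\delta H .
\end{equation}
The components $P_1^\epsilon\delta\varrho P_2^\epsilon$ vanish, because $\omega>|E_1-E_2|$. The others obey $(\mE-\epsilon\omega)P_1^\epsilon\delta\varrho P_2^{-\epsilon}=2P_1^\epsilon\delta HP_2^{-\epsilon}$. For spin $j$ we set
\begin{equation}
\begin{split}
\delta\varrho&=-\frac{p^{\,j-1}}{2E_1E_2}\sum_\epsilon\beta_\epsilon\,R_1^\epsilon L_2^{-\epsilon},\\
\delta H&=p^{\,j}\begin{pmatrix}u&w/p\\0&-u\end{pmatrix}.
\end{split}
\end{equation}
Here $\beta_\epsilon,u,w$ are functions of $\mE\geq\mE_0=m_1+m_2$. With $y=w+(M_1+M_2)u$, the equation becomes
\begin{equation}
\label{alg2}
(\mE-\epsilon\omega)\,\beta_\epsilon=y-\epsilon\,\mE u .
\end{equation}

The entries of $[\tau_+,\delta\varrho]$ that source $u$ and $w$ are
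\begin{equation}
\begin{split}
\delta\varrho_{21}&=-\frac{p^{\,j+1}}{2E_1E_2}\,(\beta_++\beta_-),\\
\delta\varrho_{22}-\delta\varrho_{11}&=\frac{p^{\,j}}{2E_1E_2}\sum_\epsilon(M_1+M_2+\epsilon\mE)\,\beta_\epsilon .
\end{split}
\end{equation}
We insert these in eq.~\eqref{ang} and use $|p|\,d|p|/E_1E_2=d\mE/\mE$. For $\delta U=0$ the integral equations are equivalent to
\begin{equation}
\label{ode}
\begin{split}
\mE u'&=-\tfrac\lambda2\,(\beta_++\beta_-),\\
\mE w'&=\tfrac\lambda2\sum_\epsilon(M_1+M_2+\epsilon\mE)\,\beta_\epsilon ,
\end{split}
\end{equation}
where primes denote $d/d\mE$, together with the boundary conditions
\begin{equation}
\label{bc}
\begin{aligned}
j\geq1:&\quad u(\infty)=w(\infty)=0,\\
j=0:&\quad u(\infty)=w(\mE_0)=0,\\
j\leq-1:&\quad u(\mE_0)=w(\mE_0)=0 .
\end{aligned}
\end{equation}

By eq.~\eqref{gap}, $(M_1+M_2)'=\lambda$, so that $y'=\frac\lambda2(\beta_+-\beta_-)+\lambda u$. The masses have now dropped out of the differential equations. Using eq.~\eqref{alg2},
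\begin{equation}
(y+\omega u)'=\frac{\lambda}{2\mE}\big[(\mE-\omega)\beta_+-(\mE+\omega)\beta_-\big]+\lambda u=0 .
\end{equation}
For $\mE\neq\omega$, eqs.~\eqref{alg2} and \eqref{ode} also give $u'=-\lambda(y-\omega u)/(\mE^2-\omega^2)$. The general solution is therefore
\begin{equation}
\label{sol}
\begin{split}
&y+\omega u=C,\qquad y-\omega u=C_\gtrless\left|\frac{\mE-\omega}{\mE+\omega}\right|^\lambda,\\
&\beta_+=\frac{y-\omega u}{\mE-\omega}-u ,
\end{split}
\end{equation}
with independent constants $C_>$ for $\mE>\omega$ and $C_<$ for $\mE<\omega$. For $0<\lambda<1$, $\beta_+$ is locally integrable and $u,y$ are continuous, so the equations hold across $\mE=\omega$. A term $\delta(\mE-\omega)$ in $\beta_+$ is excluded, since it would make $u$ jump.

For $j\leq-1$, eq.~\eqref{bc} gives $u=y=0$ at $\mE_0$, so $C=C_<=0$. For $j\geq1$, the condition $u(\infty)=0$ gives $C_>=C$. At large $\mE$ we then have $u\simeq\lambda C/\mE$ and $y\to C$, so $w\to(1-\lambda^2)C$. Hence $C=C_>=0$. In both cases one constant remains, and eq.~\eqref{sol} reduces to eq.~\eqref{beta}. The other component, $\beta_-\propto|\mE-\omega|^{\lambda+1}$, does not contribute to eq.~\eqref{asym}.

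\subsection{The Spin-zero Check}
For two uncondensed incoming fermions, $\delta U$ first affects the elastic amplitude at order $\lambda^2$, and we drop it. The $j=0$ conditions in eq.~\eqref{bc} read $C_>=C$ and $y=(\mu_1+\mu_2)u$ at $\mE_0$. They give
\begin{equation}
t\equiv-\frac{C_<}{C_>}=\frac{\omega-\mu_1-\mu_2}{\omega+\mu_1+\mu_2}\left(\frac{\omega+\mE_0}{\omega-\mE_0}\right)^\lambda .
\end{equation}
Both sides of the energy shell now contribute through eq.~\eqref{radial}, and
\begin{equation}
\frac{A_{\rm out}}{A_{\rm in}}=\frac{e^{i\pi\lambda/2}+t\,e^{-i\pi\lambda/2}}{e^{-i\pi\lambda/2}+t\,e^{i\pi\lambda/2}}=1+i\pi\lambda\,\frac{1-t}{1+t}+O(\lambda^2).
\end{equation}
At leading order $(1-t)/(1+t)=(\mu_1+\mu_2)/\omega$, in agreement with eq.~\eqref{check}.

\section{The Matrix $X$}
\label{appX}

\subsection{Spectrum}
Let $L_0$ be the total occupation number of $a_r,b_r$. Both $(-1)^{L_4}$ and $(-1)^{L_0}$ anticommute with all these oscillators, so they agree up to a sign. Since $G_4>0$ for all $k>0$, this sign is independent of $k$ and $\bv z_r$. We evaluate it at $\bv z_2=-\bv z_1$ and $k\to0$.

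In this limit the components of $\mQ^I$ transverse to $\bv n_1$ span $a_1^\dagger$ and $a_2^\dagger$. The other two are proportional to
\begin{equation}
\begin{split}
&c^+(b_1^\dagger-b_2^\dagger)+c^-(b_1+b_2),\\
&c^+(b_1^\dagger+\xi b_2^\dagger)-c^-(b_1-\xi b_2).
\end{split}
\end{equation}
For $\xi=+1$ their span tends to that of $b_1^\dagger$ and $b_2^\dagger$. For $\xi=-1$ it is spanned by $b_1^\dagger-b_2^\dagger$ and the annihilation operator $b_1+b_2$. Hence $(-1)^{L_4}=\xi\,(-1)^{L_0}$.

The state $|0\rangle$ is a fermion in type U and a boson in type H. The fermion parity of a pair is thus $(-1)^{L_0}$ for equal types and $-(-1)^{L_0}$ for unequal types. With the choice of $\xi$ made in \S\ref{fourth}, $L_4$ is odd precisely on bosonic pairs.

\subsection{Diagonal Elements}
In a product of basis states, $\langle X\rangle=X_1+X_2$ with $X_r=\tr(G_4^{-1}\Delta_r)$. Here $\Delta_r^{IJ}=\frac12\langle[\mQ_r^I,\mQ_r^{J\dagger}]\rangle$, and $\mQ_r$ is the $r$th bracket in eq.~\eqref{Q}. From eq.~\eqref{q},
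\begin{equation}
\begin{split}
\Delta_r(\uparrow,\downarrow)&=\pm\tfrac12\,(m_r+iE_r\Omega_r),\\
\Delta_r(\bv\nu)&=\tfrac12\,(E_r+im_r\Omega_r)\,i\Omega_r' .
\end{split}
\end{equation}
The matrix $\Omega_r'$ is built like $\Omega_r$, with $\bv n_r\to\bv\nu_r$ and $\zeta_r\to-\zeta_r$. Matrices with opposite $\zeta$ commute, and their product is traceless. Matrices with equal $\zeta$ obey the quaternion algebra.

For $\xi=-1$, the pair $(i\Omega_1,i\Omega_2)$ takes each of the eigenvalues $(\epsilon_1,\epsilon_2)=(\pm1,\pm1)$ once. Therefore
\begin{equation}
\begin{split}
X_1(\uparrow,\downarrow)&=\pm\frac12\sum_{\epsilon_1,\epsilon_2}\frac{m_1+\epsilon_1E_1}{\sqrt s+\epsilon_1m_1+\epsilon_2m_2},\\
X_1(\bv\nu)&=\frac{\bv\nu_1\cdot\bv n_2}{2}\sum_{\epsilon_1,\epsilon_2}\frac{\epsilon_2\,(E_1+\epsilon_1m_1)}{\sqrt s+\epsilon_1m_1+\epsilon_2m_2}.
\end{split}
\end{equation}
The identity $(\sqrt s+\epsilon_1m_1)^2-m_2^2=2\sqrt s\,(E_1+\epsilon_1m_1)$ reduces these sums to eq.~\eqref{Xm}. Particle 2 is treated in the same way.

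For $\xi=+1$,
\begin{equation}
G_4^{-1}=\frac{\sqrt s-im_1\Omega_1-im_2\Omega_2}{s-\bv Z^2}.
\end{equation}
The trace with $\Delta_r(\bv\nu)$ vanishes, and
\begin{equation}
X_r(\uparrow,\downarrow)=\pm\,\frac{2\left(\sqrt s\,m_r-E_r\,\bv n_r\cdot\bv Z\right)}{s-\bv Z^2}.
\end{equation}
Substituting $E_r=(s+m_r^2-m_{r'}^2)/2\sqrt s$ gives eq.~\eqref{Xp}.

\begin{thebibliography}{99}

\bibitem{AB} Y.~Aharonov and D.~Bohm, Phys.\ Rev.\ \textbf{115}, 485 (1959).

\bibitem{Ruijsenaars} S.~N.~M.~Ruijsenaars, Annals Phys.\ \textbf{146}, 1 (1983).

\bibitem{Giombi} S.~Giombi, S.~Minwalla, S.~Prakash, S.~P.~Trivedi, S.~R.~Wadia and X.~Yin, Eur.\ Phys.\ J.\ C \textbf{72}, 2112 (2012), arXiv:1110.4386.

\bibitem{AGY1} O.~Aharony, G.~Gur-Ari and R.~Yacoby, JHEP \textbf{03}, 037 (2012), arXiv:1110.4382.

\bibitem{AGY2} O.~Aharony, G.~Gur-Ari and R.~Yacoby, JHEP \textbf{12}, 028 (2012), arXiv:1207.4593.

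\bibitem{GK} A.~Giveon and D.~Kutasov, Nucl.\ Phys.\ B \textbf{812}, 1 (2009), arXiv:0808.0360.

\bibitem{Jain} S.~Jain, M.~Mandlik, S.~Minwalla, T.~Takimi, S.~R.~Wadia and S.~Yokoyama, JHEP \textbf{04}, 129 (2015), arXiv:1404.6373.

\bibitem{Inb15} K.~Inbasekar, S.~Jain, S.~Mazumdar, S.~Minwalla, V.~Umesh and S.~Yokoyama, JHEP \textbf{10}, 176 (2015), arXiv:1505.06571.

\bibitem{Mehta} U.~Mehta, S.~Minwalla, C.~Patel, S.~Prakash and K.~Sharma, arXiv:2210.07272.

\bibitem{GSY} B.~Gabai, J.~Sandor and X.~Yin, arXiv:2205.09144.

\bibitem{AS} M.~Assa and A.~Sever, arXiv:2612.24326.

\bibitem{Higgsed} S.~Choudhury et al., JHEP \textbf{11}, 177 (2018), arXiv:1804.08635.

\bibitem{Zboson} \emph{The Characteristics of the Z-Boson in Chern-Simons Matter Theory}, arXiv:2502.20488.

\bibitem{IJS1} K.~Inbasekar, L.~Janagal and A.~Shukla, Phys.\ Rev.\ D \textbf{100}, 085008 (2019), arXiv:1908.08119.

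\bibitem{IJS2} K.~Inbasekar, L.~Janagal and A.~Shukla, JHEP \textbf{04}, 101 (2020), arXiv:2001.02363.

\bibitem{BarsGreen} I.~Bars and M.~B.~Green, Phys.\ Rev.\ D \textbf{17}, 537 (1978).

\bibitem{JTWY} S.~Jain, S.~P.~Trivedi, S.~R.~Wadia and S.~Yokoyama, JHEP \textbf{10}, 194 (2012), arXiv:1207.4750.

\bibitem{GY} D.~Gaiotto and X.~Yin, JHEP \textbf{08}, 056 (2007), arXiv:0704.3740.

\bibitem{KKKL} H.-C.~Kim, J.~Kim, S.~Kim and K.~Lee, arXiv:1204.3895.

\bibitem{ABM} A.~Agarwal, N.~Beisert and T.~McLoughlin, JHEP \textbf{06}, 045 (2009), arXiv:0812.3367.

\end{thebibliography}

\end{document}
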